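\documentclass[12pt,preprint]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}

\begin{document}

\title{Painlev\'e analysis for two 1D parabolic-parabolic models of chemotaxis; all meromorphic travelling waves and absence of multi-solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the one-dimensional Keller--Segel models with linear and logarithmic sensitivity we find all meromorphic travelling waves, for all values of the parameters, and we determine exactly when the travelling wave equations have the Painlev\'e property. Integrable cases occur for every ratio of the diffusion coefficients. Apart from two repulsive values of the logarithmic sensitivity, we also prove that every solution which is a quotient of exponential sums and has nonconstant density is one of these waves.
\end{abstract}

\keywords{Painlev\'e analysis, Patlak-Keller-Segel model, meromorphic solution, travelling wave, multi-soliton solution}

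\maketitle

\section{Introduction}

Cells that sense a chemical and move along its gradient are usually described by the equations of Patlak \cite{P} and of Keller and Segel \cite{KS},
\[
u_t=\nabla\cdot\left(D_1\nabla u-D_3\,u\nabla\phi(v)\right),\qquad v_t=D_2\nabla^2v+f(u,v),
\]
where $u$ is the cell density and $v$ is the concentration of the chemical. The linear sensitivity $\phi=v$ is reviewed in \cite{H}, and travelling waves for $\phi=\ln v$ in \cite{Wang}. We consider the two rescaled one-dimensional systems studied by Shubina \cite{Sh2}:
\begin{equation}\label{m1}
\left\{\begin{aligned}
u_t-u_{xx}+(uv_x)_x&=0\\
v_t-\alpha v_{xx}+\beta v-\sigma u&=0,
\end{aligned}\right.
\end{equation}
\begin{equation}\label{m2}
\left\{\begin{aligned}
u_t-u_{xx}+\eta\left(u\,v_x/v\right)_x&=0\\
v_t-\alpha v_{xx}-\beta v+\sigma vu&=0.
\end{aligned}\right.
\end{equation}
Here $\alpha>0$, $\sigma=\pm1$, $\beta$ is real and $\eta\ne0$. The taxis is attractive for $\eta>0$ and repulsive for $\eta<0$.

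It was found in \cite{Sh2} that both systems fail the Painlev\'e test of \cite{WTC}, and this was taken as a reason to look for exact solutions among travelling waves. For (\ref{m1}) with $\alpha=2$, $\beta=0$ the waves are given by Bessel functions \cite{Sh1,Sh2}. For (\ref{m2}) with $\alpha=2$, the papers \cite{Sh2,Sh3} give a linearization at $\eta=-4$, a first integral for $\eta>0$, and a solitary wave whose density changes sign. They do not decide whether other solutions of this kind exist.

The travelling wave equation of (\ref{m2}) is a Li\'enard equation with linear damping and cubic force. Its integrable cases belong to the Painlev\'e--Gambier classification \cite{Ince}. Invariant algebraic curves of such equations, which yield particular solutions, are studied in \cite{DS,Dem}. Eremenko's method \cite{Er} finds all meromorphic solutions when there are finitely many Laurent series at a pole, but this hypothesis fails here for infinitely many $\eta$. In our notation, the meromorphic solutions were found by Conte, Ng and Wu \cite{CNW} for $\eta=2$. Ng and Wu \cite{NW} found them for zero cell flux, leaving open the values $\eta=4/n$, $n=3,5,6,\dots$.

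We prove three results. Theorem 1 concerns the partial differential equations. It shows that solutions of multi-soliton form must be travelling waves, for (\ref{m1}) and for (\ref{m2}) with $\eta\ne-1,-2\alpha$. Theorems 2 and 3 list all meromorphic travelling waves of (\ref{m1}) and (\ref{m2}), with no restriction on the parameters or the flux. Some of the individual formulas are known from the works above; the main point is that the lists are complete. They show that the condition $\alpha=2$ is not needed for integrability, and they contain positive bounded waves for every $\eta>0$ and $\alpha<2$.

\section{Painlev\'e analysis and exact solutions}

Put $U=\sigma u/\alpha$, and let $P=v_x$ in (\ref{m1}) and $P=v_x/v$ in (\ref{m2}). Both systems take the form
\begin{equation}\label{G}
\left\{\begin{aligned}
U_t&=U_{xx}-\eta(UP)_x\\
P_t&=\alpha\left(P_x+\theta P^2+\varepsilon U\right)_x-(1-\theta)\beta P,
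\end{aligned}\right.
\end{equation}
where $\theta=0$, $\varepsilon=\eta=1$ for (\ref{m1}), and $\theta=1$, $\varepsilon=-1$ for (\ref{m2}).

A \emph{travelling wave} is a solution of (\ref{G}) that depends only on $y=x-ct$. This allows a uniform drift $\gamma$ of the chemical: $v=\gamma t+\int P\,dy$ in (\ref{m1}) with $\beta=0$, and $v=\exp(\gamma t+\int P\,dy)$ in (\ref{m2}). The waves of \cite{Sh1,Sh2,Sh3} have $\gamma=0$. A wave is \emph{meromorphic} if $U$ and $P$ are meromorphic in $y\in\mathbb C$. An autonomous ordinary differential system has the \emph{Painlev\'e property} if all its local solutions extend meromorphically to $\mathbb C$.

\subsection{Movable poles and reduction to travelling waves}

Let $\eta\ne-1$. Suppose that $U$ or $P$ has a pole along a curve $x=X(t)$, and expand in $z=x-X(t)$ at a generic point of the curve. If $P$ is regular, the second equation of (\ref{G}) shows that $U$ is regular. If $P$ has a multiple pole, that equation gives $U$ a pole, and then nothing in the first equation balances $(UP)_x$. Hence
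\[
P=\frac az+P_0+P_1z+\dots,\qquad U=\frac{U_0}{z^2}+\frac{U_1}{z}+U_2+\dots,\qquad \varepsilon U_0=a-\theta a^2,
\]
with $a\neq0$. There are two kinds of poles.

\emph{First kind:} $U_0=0$. Then $\theta=1$ and $a=1$. The terms $z^{-3}$ and $z^{-2}$ of the first equation give $(1+\eta)U_1=0$ and then $U_2=0$. Thus \emph{$U$ vanishes at a pole of the first kind.}

\emph{Second kind:} $U_0\ne0$. The terms $z^{-4}$ give $a=-2/\eta$, so $a$ and $U_0$ are constants. For (\ref{m2}) we have $U_0=2(2+\eta)/\eta^2$, which requires $\eta\ne-2$. The next terms of the two equations give
\[
U_1=(\eta P_0-X')U_0,\qquad aX'=-\alpha(2\theta aP_0+\varepsilon U_1).
\]
For (\ref{m1}) this means
\begin{equation}\label{loc1}
U_0=-2,\qquad U_1=2X'/\alpha,\qquad P_0=(1-1/\alpha)X'.
\end{equation}
For (\ref{m2}), with $p_0=P_0+X'/(2\alpha)$, it means
\begin{equation}\label{loc2}
U_1=2ap_0,\qquad \eta(4+\eta)\,p_0=(2+\eta)\,\frac{2\alpha+\eta}{2\alpha}\,X'.
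\end{equation}

Since $U_t$ is an $x$-derivative, it has no residue, so $U_1$ is constant. Let $\eta\ne-2\alpha$. Then (\ref{loc1}) and (\ref{loc2}) show that $X'$ is constant (it is zero if $\eta=-4$). This local conclusion is the Hopf equation of \cite{Sh2}. We now draw a global one.

Let $\mathcal R$ be the field of quotients of finite sums $\sum_j a_j(t)e^{\omega_jx}$, with $\omega_j\in\mathbb C$ and arbitrary entire functions $a_j$. It contains all $N$-soliton and breather expressions of Hirota type.

\medskip
\noindent\textbf{Theorem 1.} \emph{Consider (\ref{m1}), or (\ref{m2}) with $\eta\ne-1,-2\alpha$. Let $(U,P)$ be a solution of (\ref{G}) meromorphic in $\mathbb C^2$.}

\emph{(a) If neither function has a pole along a line $t=\mathrm{const}$, then there is a number $c$ such that the poles of $U$ lie on lines $x-ct=\mathrm{const}$ and $U_t+cU_x$ is entire.}

\emph{(b) If $U,P\in\mathcal R$ and $U$ is not constant, then $(U,P)$ is a travelling wave.}

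\medskip
\noindent\emph{Proof.} (a) By the local analysis, the polar set of $U$ consists of straight lines. On each of them the principal part is $U_0/z^2+U_1/z$ with constant coefficients. It is enough to show that these lines never meet, for then they are parallel and $\partial_t+c\partial_x$ annihilates all the principal parts.

Suppose that exactly $N\ge1$ of the lines, $x=c_jt$, pass through a given point, which we take as the origin. Let $\Pi_j(x-c_jt)$ be their principal parts. Near the origin $U=\sum\Pi_j+H$ with $H$ holomorphic. The function $J=U_x-\eta UP$ satisfies $J_x=U_t$, so $J+\sum c_j\Pi_j$ has the holomorphic $x$-derivative $H_t$. It has no pole along $t=0$, and is therefore holomorphic.

As $\rho\to0$ it follows that
\[
\rho^2U(\rho x,\rho^2t)\to NU_0/x^2,\qquad \rho^3J(\rho x,\rho^2t)\to0,
\]
locally uniformly for $x\ne0$. From $\eta P=(U_x-J)/U$ we get $\rho P(\rho x,\rho^2t)\to a/x$. Under this scaling the second equation of (\ref{G}) keeps its form, with $\beta$ replaced by $\rho^2\beta$. In the limit it gives $\varepsilon NU_0=a-\theta a^2=\varepsilon U_0$. Hence $N=1$.

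(b) We have $P\not\equiv0$, since otherwise $U$ would be constant. Let $\Omega$ be the additive group generated by the exponents $\omega_j$ occurring in $U$ and $P$. Call a ray $\arg x=\varphi$ generic if $\mathrm{Re}(\omega e^{i\varphi})\ne0$ for all nonzero $\omega\in\Omega$. Only countably many rays are not generic.

On a generic ray, division by the dominant term of the denominator expands a quotient of exponential sums in a series $\sum f_\omega(t)e^{\omega x}$, with terms strictly ordered by their growth. For $t$ outside a discrete set the series converges for large $|x|$ and can be differentiated termwise. Note that an $x$-derivative has no term with $\omega=0$.

\emph{Step 1: there are no poles along $t=t_0$.} Take $t_0=0$ and write $U=A(x)t^{-j}+\dots$, $P=B(x)t^{-n}+\dots$ with $AB\not\equiv0$. All the coefficients of these series are quotients of exponential sums in $x$. If $n\le0$ and $j\ge1$, nothing balances $U_t$. So it suffices to exclude $n\ge1$.

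Let $n\ge1$, and let $\omega_A,\omega_B$ be the leading exponents of $A,B$ on a generic ray. The terms $t^{-n-1}$ of the second equation show that $B$ is an $x$-derivative, so $\omega_B\ne0$. The terms $t^{-n-j}$ of the first equation give $\eta(AB)'=jA$ if $n=1$, and $(AB)'=0$ if $n\ge2$. Both are impossible if $\omega_A+\omega_B\ne0$, so $\omega_A=-\omega_B$.

The terms of the second equation that are most singular in $t$ now give a nontrivial linear relation between $B$, $BB'$ and $A'$. These functions have the distinct leading exponents $\omega_B$, $2\omega_B$, $-\omega_B$, which is a contradiction. Thus part (a) applies.

\emph{Step 2: $U$ depends only on $y$.} Suppose that the leading term of $U$ grows along a generic ray. Then so does that of $U_x$, and by the second equation so does that of $P$. But then $(UP)_x$ dominates all other terms of the first equation. Hence $U=f_0(t)+{}$decaying terms, and the first equation gives $f_0'=0$. So $U_t$ and $U_x$ tend to zero on every generic ray.

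For fixed $t$ outside a discrete set, $U_t+cU_x$ is an entire quotient of exponential sums, so its order is at most one. Choose three generic rays that cut the plane into sectors of opening less than $\pi$. The Phragm\'en--Lindel\"of and Liouville theorems give $U_t+cU_x\equiv0$. If $U$ had no poles, this would hold for every $c$ and $U$ would be constant. Therefore $U=U(y)$, and $g=1/U$ has a double zero.

\emph{Step 3: $P$ depends only on $y$.} Integrating the first equation gives $\eta P=c+(U'+\Lambda(t))\,g$. Substitution in the second equation gives
\[
\frac{d\Lambda}{dt}=g_0(y)+g_1(y)\Lambda+g_2(y)\Lambda^2,
\]
where $g_1=(\alpha g''+cg'-\beta g)/g$ for (\ref{m1}), and $g_2=2\alpha g'/\eta$ for (\ref{m2}). If $\Lambda$ were not constant, differentiation in $y$ would show that $g_0,g_1,g_2$ are constants. In both cases this contradicts the double zero of $g$. $\square$

\medskip
Some restriction on $\eta$ is necessary. For $\eta=-2\alpha$ and $\alpha\ne1$, system (\ref{G}) has the solutions
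\[
P=W_x/(\alpha W),\qquad U=(1-1/\alpha)P_x,\qquad W_t=W_{xx}.
\]
For $\eta=-1$ and $\alpha=1$ it has the solutions $P=W_x/W$, $U=P-1$, where $W_t=W_{xx}-W_x$. In both cases the two equations reduce to a Burgers equation for $P$. A sum $W$ of three exponentials then gives a solution in $\mathcal R$ that is not a travelling wave. We do not decide whether part (b) holds for $\eta=-1$ and $\alpha\ne\frac12,1$.

\subsection{Linear sensitivity}

The travelling waves of (\ref{m1}) satisfy
\begin{equation}\label{T1}
U'=(P-c)U-\Lambda,\qquad \alpha P''+cP'-\beta P+\alpha U'=0.
\end{equation}
Here $\Lambda=\sigma\lambda/\alpha$, and $\lambda$ is the constant cell flux in the moving frame. For $\beta=0$ the second equation integrates to
\begin{equation}\label{T1g}
\alpha P'+cP+\alpha U=\gamma .
\end{equation}

\noindent\textbf{Theorem 2.} \emph{In a meromorphic travelling wave of (\ref{m1}), $U$ is a polynomial of degree at most one unless}
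\begin{equation}\label{C1}
\beta=0,\qquad \gamma=c^2(\alpha-2)/\alpha .
\end{equation}
\emph{Under (\ref{C1}) the travelling wave system has the Painlev\'e property. With $\kappa=c/\alpha$, its general solution is}
\begin{equation}\label{S1}
P=c-\kappa-2\frac{F'}{F},\qquad U=2\Big(\frac{F'}{F}\Big)'+2\kappa\frac{F'}{F}-\kappa^2,
\end{equation}
\emph{where $F''=QF$ and $Q'+2\kappa Q=(\kappa^3-\Lambda)/2$.}

\medskip
\noindent\emph{Proof.} Suppose that the wave has a pole. The residue of $P$ there is $-2$. By (\ref{T1}), $\beta P$ is the derivative of a meromorphic function, so $\beta=0$. By (\ref{loc1}), $P_0=c-\kappa$ and $U_1=2\kappa$. The terms $z^{-1}$ in the first equation of (\ref{T1}) give $P_1+U_2=-\kappa^2$. The constant terms in (\ref{T1g}) then give $\gamma=c(c-\kappa)-\alpha\kappa^2$, which is (\ref{C1}).

Suppose next that the wave is entire and $U$ is transcendental. By Wiman--Valiron theory \cite{Hay} there are points $y_n\to\infty$ such that $M_n=|U(y_n)|$ is the maximum of $|U|$ on $|y|=|y_n|$ and
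\[
U^{(j)}(y_n)/U(y_n)=(\nu_n/y_n)^j(1+o(1))\quad(j\le3),\qquad 1\le\nu_n\le(\ln M_n)^2 .
\]
Since $P=c+(U'+\Lambda)/U$, the values of $P,P',P''$ at $y_n$ are $O((\ln M_n)^6)$. But $|U'(y_n)|\ge M_n/(2|y_n|)$, and $M_n$ grows faster than any power of $|y_n|$. This contradicts the second equation of (\ref{T1}).

So $U$ is a polynomial. If $U\not\equiv0$, then $(U'+\Lambda)/U$ is entire and bounded, hence constant, and $\deg U\le1$.

Finally, assume (\ref{C1}) and define $F$ locally by the first formula of (\ref{S1}). Equation (\ref{T1g}) becomes the second formula, and the first equation of (\ref{T1}) becomes the stated equation for $Q=F''/F$. Both $Q$ and $F$ are therefore entire. $\square$

\medskip
For $c\ne0$ one has $Q=\kappa^2(\nu^2+C^2e^{-2\kappa y})$ with $\nu^2=\frac14-\Lambda/(4\kappa^3)$, and
\[
F=C_1I_\nu(Ce^{-\kappa y})+C_2K_\nu(Ce^{-\kappa y})
\]
if $C\ne0$. For $c=0$, $\Lambda\ne0$ one obtains Airy functions. In the remaining cases $Q$ is constant. Thus the Bessel waves of \cite{Sh1} exist for every $\alpha$, and $\alpha=2$ is the value at which their drift vanishes. The second condition in (\ref{C1}) agrees with the first compatibility equation of \cite{Sh2}, which was solved there without drift.

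\subsection{Logarithmic sensitivity}

For (\ref{m2}) put
\[
p=P+\frac{c}{2\alpha},\qquad k=\frac{c\,(2\alpha+\eta)}{2\alpha},\qquad b=\frac{\beta-\gamma}{\alpha}-\frac{c^2}{4\alpha^2},\qquad \Lambda=\frac{\sigma\lambda}{\alpha}.
\]
The travelling wave system is
\begin{equation}\label{T2}
U=p'+p^2+b,\qquad U'=(\eta p-k)U-\Lambda,
\end{equation}
or equivalently
\begin{equation}\label{L}
p''+\big((2-\eta)p+k\big)p'=(\eta p-k)(p^2+b)-\Lambda .
\end{equation}
The Fuchs indices are $-1$ and $2+\eta$ at a pole of the first kind, and $-1$ and $2+4/\eta$ at a pole of the second kind.

The two kinds can be exchanged. For $\eta\ne-4$ put
\begin{equation}\label{dual}
h=\frac{k}{\eta(4+\eta)},\qquad E=b+\eta^2h^2,\qquad p=-\frac2\eta\,q+(2+\eta)h .
\end{equation}
Substitution shows that $q$ satisfies (\ref{L}) with the \emph{dual} parameters
\begin{equation}\label{dualpar}
\begin{gathered}
\eta^*=4/\eta,\qquad k^*=4(1+\eta)h,\qquad b^*=\tfrac14\eta^2(E-4h^2),\\
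\Lambda^*=-\tfrac12\eta\left[\Lambda+2\eta(2+\eta)hE\right].
\end{gathered}
\end{equation}
Residues $1$ and $-2/\eta$ of $p$ correspond to residues $-2/\eta^*$ and $1$ of $q$.

Below, $s$ denotes a nonconstant solution of $s'=\mu^2-s^2$. That is, $s=\mu\tanh\mu(y-y_0)$ with complex $y_0$, or $s=1/(y-y_0)$ if $\mu=0$.

\medskip
\noindent\textbf{Theorem 3.} \emph{System (\ref{T2}) has the Painlev\'e property exactly in the following cases:}

(i) $\eta=-1$;

(ii) $\eta=-4$ \emph{and} $k=0$;

(iii) $\eta=1$, $\Lambda=0$, \emph{and one of} $k=0$, $b=-k^2/25$, $b=-49k^2/25$;

(iv) $\eta=2$, \emph{and either} $k=0$ \emph{or} $(b,\Lambda)=(-k^2/36,\,0)$;

(v) $\eta=4$, \emph{and one of} $k=\Lambda=0$, $(b,\Lambda)=(-k^2/64,\,0)$, $(b,\Lambda)=(-13k^2/64,\,9k^3/32)$.

\noindent\emph{In all other cases its nonconstant meromorphic solutions are exactly the following.}

(A) \emph{If $\Lambda=0$: $\;p=s$, $U=0$, with $\mu^2=-b$.}

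(B) \emph{If $\eta\ne-4$ and $\Lambda=-2\eta(2+\eta)hE$: with $\mu^2=\eta^2(4h^2-E)/4$,}
\begin{equation}\label{B}
p=-\frac2\eta\,s+(2+\eta)h,\qquad U=\frac{2(2+\eta)}{\eta^2}(s-\eta h)^2+\frac{2+\eta}{2}\,E .
\end{equation}

(C) \emph{If, for some $\tau\ne0$,}
\begin{equation}\label{Cpar}
k=(2-\eta)(4+\eta)\tau,\qquad b=-(\eta^2-4\eta+52)\tau^2,\qquad \Lambda=-64(\eta-1)(\eta+2)\tau^3,
\end{equation}
\emph{then, with $\mu=(2-\eta)\tau$, $s_1=(2+\eta)\tau$ and $s_2=(2-3\eta)\tau$,}
\begin{equation}\label{Csol}
p=-\frac2\eta\,s+\frac{4-\eta^2}{\eta}\,\tau-\frac{8\eta\tau^2}{s-s_1},\qquad U=\frac{2(2+\eta)}{\eta^2}(s-s_1)(s-s_2).
\end{equation}

\medskip
\noindent\emph{Proof. Step 1: general solutions in cases (i)--(v).} In case (i), $p=F'/F$ turns (\ref{L}) into
\[
F'''+kF''+bF'+(kb+\Lambda)F=0.
\]
In case (ii), found in \cite{Sh2}, $p=F'/(2F)$ turns it into $F'''+4bF'+2\Lambda F=0$.

In case (iii), either $U\equiv0$ and $p$ solves a Riccati equation, or $p=k+U'/U$ and
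\[
U''+2kU'+(k^2+b)U=U^2 .
\]
This is the travelling wave equation of Fisher's equation, whose integrable case is classical \cite{AZ}. For $k=0$ we have $U=b/2+6W(y)$ with $W''=6W^2-b^2/24$. For $k\ne0$ we have
\[
U=\tfrac{24}{25}k^2\left(\zeta^2W(\zeta)-\epsilon\right),\qquad \zeta=e^{-2ky/5},\qquad W_{\zeta\zeta}=6W^2,
\]
where $\epsilon=0$ if $b=-k^2/25$, and $\epsilon=1$ if $b=-49k^2/25$.

In case (iv) with $k=0$, equation (\ref{L}) is $p''=2p^3+2bp-\Lambda$. For $k\ne0$,
\[
p=\tfrac16k+\tfrac13k\,\zeta W(\zeta),\qquad \zeta=e^{-ky/3},\qquad W_{\zeta\zeta}=2W^3 .
\]
All solutions of these last equations are elliptic functions or their degenerations. In case (v) the dual parameters are $\eta^*=1$, $\Lambda^*=0$, $k^*=5k/8$, $b^*=4b+3k^2/64$, and they belong to case (iii). So in (i)--(v) every solution is meromorphic.

From now on the parameters lie outside (i)--(v), and $p$ is a nonconstant meromorphic solution. In particular $\eta\ne-1$.

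\emph{Step 2: counting poles.} We use the standard notation of Nevanlinna theory \cite{Laine}. Let $N_1(r)$ and $N_2(r)$ be the counting functions of the poles of $p$ of the first and second kind. Suppose that $p$ is transcendental and $U\not\equiv0$. The only term of degree three in (\ref{L}) is $\eta p^3$, so Clunie's lemma gives $m(r,p)=S(r,p)$. Hence also $m(r,U)=S(r,p)$.

The function $U$ has double poles at the poles of the second kind and no others, and it vanishes at the poles of the first kind. (Auxiliary functions are used in a similar way in \cite{HW}.) Thus $N_1\le N(r,1/U)\le2N_2+S(r,p)$, and
\begin{equation}\label{count}
T(r,p)\le3N_2(r)+S(r,p).
\end{equation}
We also note that a solution rational in $y$ is finite at $y=\infty$. Likewise, a solution rational in $e^{2\mu y}$ is finite at $e^{2\mu y}=0,\infty$. Otherwise nothing would balance $p^3$.

\emph{Step 3: poles of at most one kind.} Suppose that there are no poles of the second kind and $U\not\equiv0$. By (\ref{count}), $p$ is rational. Then $U$ is entire and bounded, so it is a nonzero constant, and (\ref{T2}) makes $p$ constant. This is excluded. Hence $U\equiv0$, which is (A).

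Now let there be a pole of the second kind. Then $\eta\ne-2$. Also $\eta\ne-4$, since otherwise (\ref{loc2}) would give $k=0$. If there are no poles of the first kind, the preceding argument applies to $q$, because $\eta^*\ne-1$. It gives $\Lambda^*=0$ and $q'+q^2+b^*=0$, which is (B). It remains to treat solutions with poles of both kinds.

\emph{Step 4: both kinds, $\eta=1,2,4$.} At a pole of the first kind write $p=f'/f$ with $f=z+\dots$. By (\ref{T2}),
\[
\left(Uf^{-\eta}e^{kz}\right)'=-\Lambda f^{-\eta}e^{kz},\qquad f''=(U-b)f .
\]
So $\Lambda f^{-\eta}e^{kz}$ has no residue. Since $U(0)=0$, we have $f=z(1+O(z^2))$. For $\eta=4$ we have, more precisely, $U=\Lambda z/3+O(z^2)$ and $f=z(1-bz^2/6+\Lambda z^3/36+\dots)$. The residue condition is therefore
\[
\Lambda=0\ \ (\eta=1),\qquad k\Lambda=0\ \ (\eta=2),\qquad \Lambda(2\Lambda-3k^3-12kb)=0\ \ (\eta=4).
\]
The same conditions hold for the dual parameters, because $q$ also has a pole of the first kind.

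For $\eta=2$ we have $k^*=k$, and $k\Lambda=k\Lambda^*=0$ gives (iv). For $\eta=4$ the dual condition $\Lambda^*=0$ reads $\Lambda=-\frac32k(b+k^2/64)$, and together with the condition above it gives (v). For $\eta=1$ we have $\Lambda=0$, and the dual parameters $k^*=8k/5$, $b^*=(b-3k^2/25)/4$ must belong to (v). This gives (iii). All these cases have been excluded.

\emph{Step 5: both kinds, $\eta\ne1,2,4$.} Now at least one of $2+\eta$ and $2+4/\eta$ is not a positive integer. We show that $p$ is a rational function of some $s$, finite at $s=\pm\mu$, with exactly one pole of each kind. This property is unchanged by (\ref{dual}), so we may assume that $2+4/\eta$ is not a positive integer.

The Laurent series of the second kind is then unique. As in \cite{Er}, it follows that the poles of the second kind form one coset of the group of periods of $p$. There are three possibilities.

If $p$ is elliptic, with $n\geq1$ poles of the first kind per period, the residue theorem gives $2/\eta=n$. Then $2+4/\eta$ is a positive integer, contrary to assumption. If $p$ has no periods, (\ref{count}) shows that $p$ is rational. If $p$ is simply periodic with primitive period $\pi i/\mu$, then (\ref{count}) gives $T(r,p)=O(r)$. So $p$ takes each value finitely often per period, and by Picard's theorem it is rational in $e^{2\mu y}$.

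Thus $p$ is rational in $s$, and we place its pole of the second kind at $s=\infty$. Then $U$ is a quadratic polynomial in $s$. Its roots include the poles of the first kind, whose number is therefore $n=1$ or $2$. With $a=-2/\eta$, $U_0=a(a-1)$ and $\delta_j=\mu^2-s_j^2$, we have
\[
U=U_0(s-s_1)(s-s_2),\qquad p=as+p_0+\sum_{j\le n}\frac{\delta_j}{s-s_j},\qquad \delta_j\ne0\ \ (j\le n).
\]
Comparing the terms $s^0$ and $s^{-1}$ of $\eta p-k=(U'+\Lambda)/U$ at $s=\infty$ gives
\begin{equation}\label{inf}
k=\eta p_0+s_1+s_2,\qquad \eta\sum_{j\le n}\delta_j=\delta_1+\delta_2 .
\end{equation}
Put $w=\prod_{j\le n}(s-s_j)$, $\Delta=\mu^2-s^2$ and $d=p_0+\sum_{j\le n}s_j$. Then $p=(a+n)s+d+\Delta w_s/w$, and
\begin{equation}\label{div}
U-b=\big((a+n)s+d\big)^2+(a+n)\Delta+\frac{\Delta}{w}\Big[\Delta w_{ss}+2\big((a+n-1)s+d\big)w_s\Big].
\end{equation}
So $w$ divides the expression in square brackets.

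Suppose that $n=2$, and write $w=s^2-2\xi s+\chi$. The bracket equals $(4a+2)w$, which gives $d=-a\xi$ and $\mu^2+2a\xi^2=(2a+1)\chi$. Since $\eta\ne1$, (\ref{inf}) gives $\delta_1+\delta_2=0$, that is, $\mu^2=2\xi^2-\chi$. Hence $(a+1)(\xi^2-\chi)=0$. Since $\eta\ne2$, we get $s_1=s_2$, although the two poles are distinct. Therefore $n=1$.

\emph{Step 6: the solution with two poles.} We return to the original $p$, for which (\ref{inf}) and (\ref{div}) hold with $n=1$. Divisibility gives $d=-as_1$, so $p_0=-(a+1)s_1$ and
\[
U_0(s-s_1)(s-s_2)-b=\big((a+1)s-as_1\big)^2+(3a+1)(\mu^2-s^2).
\]
The terms linear in $s$ give $(a-1)s_2=(a+3)s_1$. So $s_1=(2+\eta)\tau$ and $s_2=(2-3\eta)\tau$ for some $\tau$.

The relation $\delta_2=(\eta-1)\delta_1$ from (\ref{inf}) becomes $(2-\eta)\mu^2=(2-\eta)^3\tau^2$. Hence $\mu^2=(2-\eta)^2\tau^2$ and $\delta_1=-8\eta\tau^2$, so $\tau\ne0$. The constant terms give $b$, and (\ref{inf}) gives $k$.

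Under (\ref{inf}), $(\eta p-k)U-U'$ is a polynomial in $s$ that is bounded at infinity, hence constant. Its value at $s_2$ gives $\Lambda=U_0\delta_2(s_1-s_2)$. These are formulas (\ref{Cpar}) and (\ref{Csol}), and the same computation shows that they define a solution.

Outside (i)--(v) there are thus at most three nonconstant meromorphic solutions up to translation. So the Painlev\'e property fails there. $\square$

\medskip
For $\eta>0$, the papers \cite{Sh2,Sh3} arrive at the condition $\alpha=2$, $\lambda=-\sigma c\beta(1+\eta/2)$. This is the case $\alpha=2$, $\gamma=0$ of $\Lambda^*=0$. It is not sufficient for the Painlev\'e property, which fails for every positive $\eta\ne1,2,4$. Nor is it necessary: case (iii) holds for every $\alpha$ if
\[
\eta=1,\qquad \lambda=\gamma=0,\qquad \beta=\frac{(2-\alpha)(3+\alpha)}{25\,\alpha}\,c^2 .
\]

\subsection{Positive waves}

Let $\eta>0$, let $c\ne0$ be real, and take $s=\mu\tanh\mu y$ with $\mu>0$. For the wave (B) without drift,
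\[
v=v_0\,e^{\ell y}\,\mathrm{sech}^{2/\eta}(\mu y),\qquad \ell=(2+\eta)h-\frac{c}{2\alpha},\qquad
E=\frac\beta\alpha-\frac{(2-\alpha)(2+\alpha+\eta)}{\alpha^2(4+\eta)^2}\,c^2 .
\]
By (\ref{B}), $U$ is positive and bounded if $E>0$. The function $v$ tends to zero at both ends if $|\ell|<2\mu/\eta$, that is, if
\[
E<4h^2-\ell^2=\frac{(2-\alpha)\,c^2}{\alpha\eta(4+\eta)} .
\]
This inequality also ensures that $\mu$ is real. Together the two conditions read
\begin{equation}\label{win}
(2-\alpha)(2+\alpha+\eta)<\alpha(4+\eta)^2\,\frac{\beta}{c^2}<\frac{(2-\alpha)(2+\eta)(2\alpha+\eta)}{\eta}.
\end{equation}

So for $\sigma=1$ and all $\eta>0$, $\beta>0$, $0<\alpha<2$, there is an interval of speeds for which (\ref{B}) is a wave with nonzero flux and with $u$ and $v$ both positive and bounded. The interval (\ref{win}) closes at $\alpha=2$. This explains why the solitary wave of \cite{Sh2}, which is (B) at $\alpha=2$, has a density that changes sign.

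The wave (C) serves the opposite sign $\sigma=-1$. For $\eta>1$, $\eta\ne2$ we have $s_1s_2<0$ and
\[
s_1^2-\mu^2=8\eta\tau^2>0,\qquad s_2^2-\mu^2=8\eta(\eta-1)\tau^2>0 .
\]
Hence (\ref{Csol}) is regular on the real axis and $U<0$ there. For every $\alpha$ and $c\ne0$, with $\tau$, $\gamma$ and $\lambda$ fixed by (\ref{Cpar}), this gives a front on which $u$ is positive and bounded. The concentration $v$ is positive and $v_x/v$ is bounded, but $v$ itself need not be bounded.

\end{document}
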